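# Crossing Temperature and Effective Critical Exponents of Ising Strips $D\times L$ with $D\ll L$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For periodic Ising strips of large aspect ratio we prove that the Binder cumulants for lengths $L$ and $2L$ cross if and only if $D\ge3$. At every crossing temperature $T_\times$ the correlation length of the strip obeys $\xi^2\sim m^2DL^3/(10\chi^+)$, where $m$ and $\chi^+$ are the magnetization and susceptibility of the plane. Hence $(D-2)\tau(T_\times)\sim\frac32\ln(L/D)$, with $\tau$ the interface tension. The steepest effective susceptibility exponent measured from $T_\times$ is determined asymptotically, and lies between $\frac38\ln(L/D)$ and $\frac32\ln(L/D)$. The results are uniform in $D$ and replace earlier empirical laws with a threshold width $D^*\simeq6$.

## I. Introduction

An Ising strip of finite width has no phase transition at positive temperature [1]. A long but finite strip can nevertheless look ordered, and the usual analysis of a simulation then assigns it a critical temperature and effective exponents.

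That analysis rests on the crossing of fourth-order cumulants, introduced by Binder [2], who also found their leading bulk correction in an ordered phase. Privman and Fisher [3] described long cylinders by a two-level transfer matrix, and Borgs and Imbrie [4] proved this description at sufficiently low temperature. The resulting scaling functions are those of the Ising chain [5]. For infinite strips, the susceptibility has a form factor expansion [6], and the cumulant has been studied at and near criticality [7]. Simulations of pores place an apparent transition where the correlation length reaches $L$ [8].

Martínez, García and Gonzalo [9,10] crossed the cumulants of $D\times L$ and $D\times2L$ strips in Monte Carlo simulations. They reported no crossing for $D\le6$, and a positive limiting temperature $T_c(D)$ for larger widths. Their effective exponent $\gamma_{eff}(D)$ has a pole at $D\simeq6$.

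Here both quantities are determined rigorously. Leading-order two-level scaling cannot locate the crossing, because it gives a cumulant that decreases strictly with $L$. The crossing comes from two small corrections, due to bulk fluctuations and to pairs of domain walls. Each is familiar separately [2,5]. We prove that their sum is correct to relative error $o(1)$ from $T\to0$ up to the edge of the critical window, and we exclude crossings at all higher temperatures. To our knowledge this uniform result and Theorems 1 and 2 below are new.

## II. Transfer matrix results

We take the nearest-neighbour ferromagnet with unit coupling on $\mathbb Z_L\times\mathbb Z_D$, with $D\ge2$. For $D=2$ the transverse bond is counted twice. With $M$ the total spin,

$$\chi_L=\frac{\langle M^2\rangle}{DL},\qquad U_L=1-\frac{\langle M^4\rangle}{3\langle M^2\rangle^2}.\tag1$$

Put $K=1/T$, $\Lambda=\ln(L/D)$ and $\tau=2K+\ln\tanh K$. The function $\tau$ vanishes at the critical temperature $T_c$ of the plane, and below $T_c$ it is the reduced interface tension.

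The spontaneous magnetization is $m=(1-\sinh^{-4}2K)^{1/8}$ below $T_c$ [1] and zero otherwise. In the plus state of the plane, let $G(x)=\langle\sigma_0\sigma_x\rangle^+-m^2$ and $\chi^+=\sum_xG(x)$. Define $\omega(p)\ge0$ and $\epsilon$ by

$$\sinh^2\frac{\omega(p)}2=\sinh^2\frac\tau2+\sin^2\frac p2,\qquad \epsilon=\frac1\pi\int_0^\pi\ln\coth\frac{D\omega(p)}2\,dp.\tag2$$

For $T\le T_c$ the correlation length of the infinite strip is $\xi=1/\epsilon$.

Limits are taken as $L/D\to\infty$ and are uniform in $D$ and $T$ unless stated otherwise. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ lies between two positive constants.

We begin with the apparent critical temperature. A *crossing* is a temperature $T_\times\in(0,\infty)$ at which $U_L=U_{2L}$.

**Theorem 1.** *There is a constant $C_0$ such that, for $L\ge C_0D$, a crossing exists if and only if $D\ge3$. Every crossing lies below $T_c$ and satisfies*

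$$\xi(T_\times)^2\sim\frac{m(T_\times)^2DL^3}{10\,\chi^+(T_\times)},\tag3$$

$$(D-2)\,\tau(T_\times)=\tfrac32\Lambda+O(\ln\Lambda).\tag4$$

*For fixed $D\ge3$ and large $L$ the crossing is unique, and*

$$T_\times=\frac{4(D-2)}{\ln(DL^3/10)+o(1)}.\tag5$$

Next comes the susceptibility exponent. Let $D\ge3$ and let $T_\times$ be any crossing. The slope of a log-log plot over a window $T_\times<T_1<T_2$ is

$$\gamma_{eff}=\frac{\ln[\chi_L(T_1)/\chi_L(T_2)]}{\ln\rho},\qquad\rho=\frac{T_2-T_\times}{T_1-T_\times}.\tag6$$

Let $\Gamma$ be its supremum over all windows with $\ln\rho\ge\Lambda^{-1/2}$. Put $F(T)=\min\{D\max(\tau,0),\Lambda\}$, and define $T_s$ by $D\tau(T_s)=\Lambda$.

**Theorem 2.** *Uniformly over windows,*

$$\gamma_{eff}=\frac{F(T_1)-F(T_2)+O(\ln\Lambda)}{\ln\rho}+O(1).\tag7$$

*Moreover,*

$$\Gamma\sim\max_{T_s\le T\le T_c}D|\tau'(T)|(T-T_\times),\qquad \tfrac38-o(1)\le\frac\Gamma\Lambda\le\tfrac32+o(1).\tag8$$

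*In particular,*

$$\frac\Gamma\Lambda\to\begin{cases}(D+4)/(3D),&D\text{ fixed},\ 3\le D\le8,\\ 3D/[8(D-2)],&D\text{ fixed},\ D\ge8,\\ 3/2,&D/\Lambda\to\infty.\end{cases}\tag9$$

Both theorems use the following scaling forms.

**Theorem 3.** *Suppose also that $D\tau\to\infty$, and put $u=L/(2\xi)$. Then*

$$\chi_L\sim2m^2D\xi\tanh u,\qquad U_L\sim\mathcal U(u)=\frac{\coth u}u-\frac1{\sinh^2u}.\tag{10}$$

*If in addition $L/\xi\to0$, then*

$$\frac23-U_L\sim\frac{4\chi^+}{3m^2DL}+\frac{L^2}{45\,\xi^2}.\tag{11}$$

It suffices to prove a uniform statement along every sequence $(D,L,T)$ with $L/D\to\infty$. After passing to a subsequence, one of two regimes applies:

- **Regime I:** $D\tau$ is bounded above. This includes all $T\ge T_c$.
- **Regime II:** $D\tau\to\infty$.

The positive constants $c,C$ may change from line to line. In regime I they may depend on the bound for $D\tau$. We put

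$$\ell=\max\{1,\min(D,1/|\tau|)\},\qquad q=e^{-2K}.$$

**Published results used.** Let $V$ be the symmetric, positive definite transfer matrix on a ring of $D$ spins, normalized to have largest eigenvalue 1. Let $S$ be the total spin of the ring. The spectrum of $V$ is known [1,6].

- On vectors even under spin reversal, the eigenvalues are $\exp[-\sum_{p\in I}\omega(p)]$. Here $I$ runs over the even subsets of $\{p:e^{ipD}=-1\}$.
- On odd vectors they are $\exp[-\epsilon-\sum_{p\in I}\omega(p)]$, with $I\subset\{p:e^{ipD}=1\}$. Here $|I|$ is even for $T\le T_c$ and odd for $T>T_c$.

For $|p|\le\pi$ we have $\max(|\tau|,|p|/2)\le\omega(p)\le|\tau|+|p|$. It follows that $\operatorname{Tr}V^N\le C$ for $N\ge D$, that $\epsilon\ge c/D$ when $D|\tau|$ is bounded, and that

$$ce^{-D\tau}\le D\epsilon\le CD\tau e^{-D\tau}\qquad(D\tau\ge1).\tag{12}$$

Let $P$ project on the leading eigenvector $|0\rangle$ in regime I, and on the two leading eigenvectors $|0\rangle,|1\rangle$ in regime II. Put $Q=1-P$, $\|QV\|=e^{-\Delta}$ and $\epsilon'=\|P(1-V)\|$. Then $\Delta\ge c/\ell$ in both regimes. In regime I, $\epsilon'=0$. In regime II, $\Delta\ge2\tau$ and $\epsilon'\le\epsilon=o(1/D)$.

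We also use two planar estimates. Let $m_r$ be the magnetization at the centre of a square of half-side $r$ with plus boundary conditions, and let $|x|$ be the maximum norm.

- **(P1)** For $1\le r\le c/|\tau|$ we have $m_r\le Cr^{-1/8}$. With free boundary conditions on the same square, $\langle\sigma_0\sigma_x\rangle\ge cr^{-1/4}$ for $|x|\le r/2$.
- **(P2)** In the random-cluster representation, impose any boundary condition at distance $r$ from a $2r\times r$ rectangle. With probability at least $1-Ce^{-c|\tau|r}$ the rectangle is crossed lengthwise by an open path if $T<T_c$, and by a dual path if $T>T_c$.

At $T_c$, (P1) follows from Ref. [11]. It extends off $T_c$ by the stability theorem (Theorem 1.4) and the near-critical crossing bounds of Ref. [12]. Statement (P2) is the coarse-graining estimate underlying Theorem 1.3 of Ref. [12], combined with the exact planar correlation length, which is of order $1/|\tau|$. For large $|\tau|$ it follows by comparison with independent percolation.

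Finally, we use the Griffiths, GHS and Lee–Yang theorems, and the low-temperature expansion $\chi^+\sim4q^4$ as $T\to0$ [13].

**Bounds on correlations.** By (P2), crossings can be glued into a circuit in the annulus between half-sides $r/2$ and $r$. Above $T_c$ a dual circuit disconnects the origin from the boundary. Below $T_c$, crossings on larger dyadic scales join an open circuit to infinity. The outermost such circuit wires its interior, so $m\ge(1-Ce^{-c\tau r})m_r$.

In both cases $m_r-m\le Cm_{r/2}e^{-c|\tau|r}$. With (P1) this gives

$$0\le m_r-m\le Cr^{-1/8}e^{-c|\tau|r}.\tag{13}$$

By Griffiths' inequality, a two-point function at distance $|x|\ge3$ is at most $m_{|x|/3}^2$. This holds in the plane, and on a torus when $|x|\le D/2$. Also $P\le CV^D$ and $m\le C\ell^{-1/8}$. Therefore

$$\begin{gathered}0\le G(x)\le C|x|^{-1/4}e^{-c|\tau||x|}\quad(|x|\ge3),\\ \|SP\|^2\le C\langle S^2\rangle_{D\times D}\le C(D^2m^2+D\ell^{3/4})\le CD^2\ell^{-1/4}.\end{gathered}\tag{14}$$

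Now add a reduced field $h\ge0$ on a $D\times N$ torus with $N\ge D$. For $0<r\le\ell$,

$$\langle\sigma_0\rangle_h\le C(r^{-1/8}+hr^{7/4}).\tag{15}$$

For $r<3$ this is trivial. Otherwise we argue as in Ref. [14] and impose plus boundary conditions on the square of half-side $r/3$. GHS concavity bounds the magnetization by $m_{r/3}+h\sum_y\langle\sigma_0\sigma_y\rangle^+$, evaluated in that square at zero field. If $y$ is at distance $d_y$ from the boundary, its term is at most $m_{|y|/3}\,m_{\min(|y|/3,d_y)}$, with $m_r=1$ for $r<1$. By (13) these terms sum to at most $Cr^{7/4}$.

In regime II,

$$m\asymp\ell^{-1/8},\qquad\chi^+\asymp\ell^{7/4}e^{-4\tau}.\tag{16}$$

For large $\tau$ the second relation is the low-temperature expansion. For bounded $\tau$, its upper bound follows from (14). For the lower bound, comparison with $T_c$ gives $\langle\sigma_0\sigma_x\rangle^+\ge c|x|^{-1/4}\ge2m^2$ when $0<|x|\le c\ell$. We use this together with $\chi^+\ge1-m^2$.

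**Reduction of the transfer matrix.** Put $V_h=V^{1/2}e^{hS}V^{1/2}$, so that $\langle e^{hM}\rangle=\operatorname{Tr}V_h^L/\operatorname{Tr}V^L$. Define

$$h_0=\frac{\ell^{-7/8}}D,\qquad\eta=\frac{|h|}{h_0},\qquad w=\|QSP\|.$$

On the range of $P$ define

$$A_0=V^{1/2}e^{hPSP}V^{1/2},\qquad X=PSQ\,\frac{1+V}{1-V}\,QSP.$$

Note that $\|X\|\le C\ell w^2$.

**Lemma 1.** *There is $\theta>0$ such that, for complex $h$ with $\eta\le\theta$, the leading eigenvalues of $V_h$ are those of an analytic matrix $\tilde A(h)$ on the range of $P$, with*

$$|\operatorname{Tr}V_h^L-\operatorname{Tr}\tilde A^L|\le e^{-\Delta L/4},\qquad\|\tilde A-PV\|\le C\eta/\ell,\tag{17}$$

$$\tilde A=A_0+\tfrac12h^2X+O\big(\ell w^2|h|^2(\eta+\ell\epsilon')\big).\tag{18}$$

*Proof.* We use the standard block reduction of perturbation theory, keeping the constants uniform. Integrating (15) with $r=\ell$ gives, for real $|h|\le h_0$ and $N\ge D$,

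$$\operatorname{Tr}V_h^N\le Ce^{CN/\ell},\qquad\text{hence}\qquad\|V_h\|\le e^{C/\ell}.\tag{19}$$

For complex $h$, write $A=PV_hP$, $B=PV_hQ$, $B'=QV_hP$ and $E=QV_hQ$. Since $|h|\,\|S\|\le\eta$, Eq. (14) gives $\|(e^{hS}-1)P\|\le C\eta/\ell$. Thus

$$\|A-PV\|\le C\eta/\ell,\qquad\|B\|,\|B'\|\le Ce^{-\Delta/2}\eta/\ell.$$

Factor $V_h=W^*JW$, where $W=e^{(\operatorname{Re}h)S/2}V^{1/2}$ and $J$ is unitary. Cauchy–Schwarz gives $\|E\|\le\|QV_{\operatorname{Re}h}Q\|$.

For a unit vector $\varphi$ in the range of $Q$, the function $s\mapsto\langle\varphi,V_s\varphi\rangle$ is a positive combination of exponentials, so it is log-convex. It is at most $e^{-\Delta}$ at $s=0$ and at most $e^{C/\ell}$ at $s=\pm h_0$. For small $\theta$ we obtain $\|E\|\le e^{-\Delta/2}$, and so $\|(1-E)^{-1}\|\le C\ell$.

Consider the equation

$$Y=(1-E)^{-1}[B'+Y(1-A)-YBY].$$

On a ball of radius $C\ell\|B'\|$, its right side is a contraction with constant $O(\eta+\ell\epsilon')$. It therefore has a solution $Y$, analytic in $h$.

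Conjugation by $\begin{pmatrix}1&0\\Y&1\end{pmatrix}$ makes $V_h$ block triangular, with diagonal blocks $\tilde A=A+BY$ and $\tilde E=E-YB$. The second bound in (17) follows, and

$$\|\tilde E\|\le e^{-\Delta/2}+C\eta^2e^{-\Delta}/\ell\le e^{-\Delta/3}.$$

The eigenvalues of $V_h$ are those of $JWW^*$, whose singular values are the eigenvalues of $V_{\operatorname{Re}h}$. Weyl's inequality and (19) then give

$$|\operatorname{Tr}\tilde E^L|\le e^{-\Delta(L-D)/3}\operatorname{Tr}V_{\operatorname{Re}h}^D\le e^{-\Delta L/4}$$

for large $L/D$. This proves (17).

For (18), insert $P+Q$ between the factors of $S^k$. This gives $\|QS^kP\|\le kwD^{k-1}$ and $\|PS^kP-(PSP)^k\|\le k^2w^2D^{k-2}$. Summing the exponential series,

$$\begin{aligned}A&=A_0+\tfrac12h^2PSQSP+O\big((\eta+\epsilon')|h|^2w^2\big),\\ B'&=hV^{1/2}QSP+O\big((\eta+\epsilon')|h|w\big),\end{aligned}$$

and $B$ is the transpose of $B'$. The Schwarz lemma gives $(1-E)^{-1}=(1-V)^{-1}Q+O(\eta\ell)$. The equation for $Y$ gives $Y=(1-E)^{-1}B'+O(\ell\|B'\|(\eta+\ell\epsilon'))$. Substitution in $A+BY$ yields (18). ∎

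**Matrix elements below $T_c$.** In regime II, spin reversal gives $PSP=\mu\Sigma$, where $\Sigma$ exchanges $|0\rangle$ and $|1\rangle$. We choose signs so that $\mu\ge0$. The matrix $X$ is diagonal, and we put $v=\frac12\operatorname{Tr}X$.

**Lemma 2.** *In regime II, $\mu\sim Dm$, $v\sim D\chi^+$ and $\ell w^2\le Cv$.*

*Proof.* Put $f(t)=\frac12\operatorname{Tr}(PSQV^tS)$. Then

$$v=\sum_{t\in\mathbb Z}f(|t|),\qquad w^2\le2f(0),\qquad0\le f(t)\le e^{-2\tau t}f(0).$$

We may assume that either $D\to\infty$ or $D$ is fixed.

Suppose first that $D\to\infty$, and put $\delta=D^2m^2e^{-c\tau D}$. We compute in two ways the correlation $\langle S_0S_t\rangle$ of two rings at distance $0\le t\le D$ on the $D\times3D$ torus.

In $\operatorname{Tr}(V^{3D-t}SV^tS)$, split the first factor by $P+Q$. The $Q$ part is nonnegative and at most $e^{-2\tau D}\operatorname{Tr}(V^DS^2)$, which is $O(\delta)$ by (14). The $P$ part is $[1+O(D\epsilon)][2\mu^2+2f(t)]$. Since $\operatorname{Tr}V^{3D}=2+O(e^{-c\tau D})$, we obtain

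$$\langle S_0S_t\rangle=\mu^2+f(t)+O(\delta).$$

For the second computation, let $x=(t,y)$ with $|y|\le D/2$. There is a planar rectangle $R$ that embeds in the torus and contains $0$ and $x$ at distance at least $D/5$ from its boundary. By Griffiths' inequality, $\langle\sigma_0\sigma_x\rangle$ on the torus and in the plus state of the plane both lie between the free and plus values on $R$.

By (P2), the free random-cluster measure on $R$ has an open circuit around both points with probability $1-O(e^{-c\tau D})$. Conditioning on the outermost circuit shows that the free value is at least $1-O(e^{-c\tau D})$ times the plus value. Summing over $y$ and using (14),

$$\mu^2+f(t)=D^2m^2+D\sum_{y\in\mathbb Z}G(t,y)+O(\delta).$$

Taking $t=D$ gives $\mu^2=D^2m^2+O(\delta)$. Hence $f(t)=D\sum_yG(t,y)+O(\delta)$ for $t\le D$. The tails $|t|>D$ contribute $O(D\delta)$ on both sides, so $v=D\chi^++O(D\delta)$. By (16),

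$$\delta/\chi^+\le C(D\tau)^2e^{4\tau-c\tau D}\to0.$$

This proves the first two claims. The third follows from $f(0)\le v$ if $\ell=1$. Otherwise it follows from $\ell\sum_yG(0,y)\le C\ell^{7/4}\le C\chi^+$.

Now let $D$ be fixed, so that $q\to0$. Before normalization, the entries of $V$ are

$$q^{\,d(s,s')+[k(s)+k(s')]/2},\tag{20}$$

where $d$ is the Hamming distance and $k$ counts the broken bonds in a ring. Let $|\pm\rangle$ be the two uniform rings. Let $n_\pm$ be the sum of the $D$ rings obtained from $|\pm\rangle$ by reversing one spin.

First-order perturbation theory in each parity sector gives the two leading eigenvectors

$$2^{-1/2}\big[\,|+\rangle\pm|-\rangle+q^2(n_+\pm n_-)\big]+O(q^3).$$

Applying $S$ to one of them gives $D$ times the other, plus $-\sqrt2\,q^2(n_+\mp n_-)+O(q^3)$. Thus $\mu\to D$, and the parallelogram law gives $f(0)\sim4Dq^4$. Therefore $v\sim f(0)\sim D\chi^+$, and the third claim holds as well. ∎

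**Proof of Theorem 3.** Put

$$a=\epsilon L,\qquad b=\frac v{\mu^2L}\sim\frac{\chi^+}{m^2DL}\asymp\frac{\ell^2e^{-4\tau}}{DL}.$$

Then $b\to0$. The remainder in (17) is at most $e^{-\tau L/2}$, which is $o(b)$. We may assume that $a$ has a limit in $[0,\infty]$.

*The case $a\to0$.* Take $h=z/(\mu L)$ with $|z|\le1$, so that $\eta=O(\ell/L)\to0$. By the two lemmas,

$$\tilde A=A_0+\tfrac12h^2X+o(b/L),\qquad\|h^2X\|=O(b/L).$$

Also $\|A_0\|\le e^{1/L}$ and $A_0^{L-1}=e^{z\Sigma}+o(1)$. Expanding the $L$th power and using $\operatorname{Tr}\Sigma X=0$,

$$\operatorname{Tr}\tilde A^L=\operatorname{Tr}A_0^L+bz^2\cosh z+o(b).$$

In the eigenbasis of $\Sigma$, $A_0$ is the transfer matrix of an Ising chain with domain wall weight $\tanh(\epsilon/2)$. Configurations with four or more walls contribute $O(a^4)$. Keeping those with zero or two walls,

$$\operatorname{Tr}A_0^L=\Big(\frac{1+e^{-\epsilon}}2\Big)^L\Big[2\cosh z+L\tanh^2\frac\epsilon2\sum_{k=1}^{L-1}e^{z(1-2k/L)}+O(a^4)\Big].$$

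Dividing by the value at $z=0$ gives, uniformly on the disc,

$$\langle e^{hM}\rangle=\cosh z+\frac b2z^2\cosh z+\frac{a^2}8\Big(\frac{\sinh z}z-\cosh z\Big)+o(a^2+b).$$

By Cauchy's formula, the second and fourth moments of $M/(\mu L)$ are $1+b-a^2/12$ and $1+6b-a^2/10$, up to $o(a^2+b)$. This proves (11), and also (10) in this case.

*The case $\lim a>0$.* Take $h=z\epsilon/(2\mu)$ with $|z|\le\frac12$. Then $\eta=O(\ell\epsilon)\to0$, and $\tilde A-A_0=O(\ell\epsilon^2)=o(\epsilon)$. In the basis $|0\rangle,|1\rangle$,

$$\tilde A=1+\frac\epsilon2\begin{pmatrix}0&z\\z&-2\end{pmatrix}+o(\epsilon).$$

Its eigenvalues are $\exp\{\frac\epsilon2[-1\pm\sqrt{1+z^2}+o(1)]\}$.

If $u=a/2$ has a finite limit, then $\langle e^{hM}\rangle=\cosh(u\sqrt{1+z^2})/\cosh u+o(1)$. If $u\to\infty$, the larger eigenvalue dominates the smaller one and the remainder, since $\epsilon=o(\tau)$. Then $u^{-1}\ln\langle e^{hM}\rangle\to\sqrt{1+z^2}-1$. In both cases the convergence is uniform on the disc, and differentiation at $z=0$ gives (10). ∎

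The function $\mathcal U$ is strictly decreasing. Indeed, the product formula for $\cosh$ gives $\mathcal U=p_2/p_1^2$, where $p_k=\sum_{j\ge0}[u^2+\pi^2(j+\frac12)^2]^{-k}$. By Cauchy–Schwarz,

$$\frac{d\ln\mathcal U}{d(u^2)}=2\Big(\frac{p_2}{p_1}-\frac{p_3}{p_2}\Big)<0.$$

**Critical and high temperatures.**

**Lemma 3.** *In regime I, $U_L\sim2U_{2L}>0$ and $\chi_L\asymp\ell^{7/4}$.*

*Proof.* Let $\kappa_j(L)$ be the cumulants of $M$, so that $U_L=-\kappa_4/(3\kappa_2^2)$. Griffiths' inequality and (P1) give $\kappa_2\ge cDL\ell^{7/4}$.

By the Lee–Yang theorem, $\langle e^{hM}\rangle=\prod_j(1+h^2/y_j^2)$ with real $y_j$ [15]. For $h\ge0$ it follows that

$$\langle M\rangle_h=\sum_j\frac{2h}{y_j^2+h^2}\ge\kappa_2h+\frac{\kappa_4h^3}6.$$

Take $r=\alpha\ell$ and $h=r^{-15/8}$. By (15), the left side is at most $CDLr^{-1/8}$, whereas $\kappa_2h\ge c\alpha^{-7/4}DLr^{-1/8}$. Fix $\alpha$ so small that the left side is at most $\kappa_2h/2$. Then

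$$-\kappa_4\ge3\kappa_2/h^2\ge cDL\ell^{11/2}.$$

In this regime $\tilde A$ is a scalar. After decreasing $\theta$, Eq. (17) gives $|\tilde A|\ge e^{-\Delta/8}$, and so

$$\ln\langle e^{hM}\rangle=L\ln\tilde A(h)+O(e^{-cL/\ell}).$$

Cauchy's formula yields $\kappa_j(2L)=2\kappa_j(L)+O(h_0^{-j}e^{-cL/\ell})$. The error is negligible for $j=2$ and $j=4$, because

$$h_0^2\kappa_2\ge cL/D,\qquad h_0^4|\kappa_4|\ge cL\ell^2/D^3\ge c(\ell/L)^2.$$

Thus $U_L\sim2U_{2L}>0$.

Finally, (18) gives $\kappa_2\sim LX\le CL\ell\|SP\|^2$. In regime I either $m=0$ or $\ell\asymp D$, so (14) gives $\|SP\|^2\le CD\ell^{3/4}$. Hence $\chi_L\le C\ell^{7/4}$. ∎

**Proof of Theorem 1.** In regime I, Lemma 3 gives $U_L>U_{2L}$ eventually. The same holds in regime II if $\lim a>0$, since $\mathcal U$ is strictly decreasing and $\mathcal U(u)\sim1/u$ at infinity.

Any sequence of crossings therefore has $D\tau\to\infty$ and $a\to0$. In that case, applying (11) to $L$ and $2L$ gives

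$$U_L-U_{2L}=\frac{a^2-10b}{15}+o(a^2+b).\tag{21}$$

So a crossing requires

$$\Theta:=\frac{m^2DL^3\epsilon^2}{10\chi^+}\to1,$$

which is (3). By (16),

$$\Theta\asymp(L/D)^3(D\epsilon)^2(D/\ell)^2e^{4\tau},\qquad1\le D/\ell\le D\tau.$$

Together with (12), this shows that

$$c\le\frac{\Theta}{(L/D)^3e^{-2(D-2)\tau}}\le C(D\tau)^4.\tag{22}$$

For $D=2$, Eq. (22) forces $\Theta\to\infty$, so there is no crossing. For $D\ge3$ we have $D\tau\le3(D-2)\tau$, and taking logarithms in (22) gives (4).

For existence, let $D\ge3$. For each pair $(D,L)$, choose $T$ so low that $1/(D\tau)$, $a$ and $\Theta$ are all below $1/\Lambda$. This is possible by (12) and (22). For large $L/D$, Eq. (21) gives $U_L<U_{2L}$ at this temperature. Lemma 3 gives the opposite inequality at $T_c$, so a crossing exists by continuity.

For fixed $D$, Eq. (2) gives $\epsilon\sim2q^D$. Hence $\Theta\sim DL^3q^{2D-4}/10$, which proves (5).

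It remains to prove uniqueness for fixed $D$. The matrix (20) is polynomial in $q$. For small complex $q$ and $h$, its product with $e^{hS}$ has two eigenvalues $\exp(\phi\pm\sqrt\psi)$ near 1, where $\phi$ and $\psi$ are analytic and even in $h$. Its other eigenvalues have modulus below $1/4$.

For real $q>0$, the lemmas give $\tilde A=A_0+O(q^4)$ on a fixed disc in $h$. Also $\det A_0=e^{-\epsilon}$, $\operatorname{Tr}A_0=(1+e^{-\epsilon})\cosh\mu h$ and $\psi(q,0)=\epsilon^2/4$. Comparing determinants and traces,

$$\phi(q,h)-\phi(q,0)=O(q^4h^2),\qquad\psi(q,h)=O(q^{2D})+\psi_2(q)h^2+O(q^4h^4),$$

with $\psi_2(0)=D^2$. These are orders of vanishing of analytic functions, so they also hold for complex $q$.

Put $q=\zeta q_*$, with $q_*^{2D-4}=10/(DL^3)$ and $|\zeta|<2$, and take $h=z/(L\sqrt{\psi_2})$. The trace of the $L$th power is $2e^{L\phi}\cosh(L\sqrt\psi)$, up to an exponentially small error. Therefore $\langle e^{hM}\rangle=\cosh z+O(q_*^4/L)$, and likewise for $2L$.

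It follows that $Lq_*^{-4}(U_L-U_{2L})$ is analytic and uniformly bounded in $\zeta$. By (21), it converges for real $\zeta>0$ to $8(\zeta^{2D}-\zeta^4)/(3D)$. The theorems of Vitali and Hurwitz show that it has exactly one zero near $\zeta=1$ for large $L$. By (5), every crossing lies there. ∎

**Proof of Theorem 2.** For $T\ge T_\times$, Eq. (4) gives $D\tau\le5\Lambda$. In regime II, Eqs. (10) and (16) give

$$\chi_L\asymp\ell^{7/4}(D/\ell)^2\min(L/D,\xi/D).$$

Using (12) there and Lemma 3 in regime I, we find for all $T\ge T_\times$

$$\ln\chi_L=F(T)+\tfrac74\ln\ell+O(\ln\Lambda).$$

Now $1/\ell\asymp\min(1,1/D+|T-T_c|)$, and $T_c-T_\times\asymp\min(1,\Lambda/D)$ by (4). Hence

$$\ln\ell=-\ln\min\{1,\max(T,T_c)-T_\times\}+O(\ln\Lambda).$$

The first term on the right changes by at most $\ln\rho$ across a window. This proves (7).

Put $\Phi(T)=D|\tau'(T)|(T-T_\times)$. The slope of $-F$ against $\ln(T-T_\times)$ equals $\Phi$ on $(T_s,T_c)$ and vanishes elsewhere. For the windows that define $\Gamma$, the errors in (7) are $o(\Lambda)$. So $\Gamma\le\max\Phi+o(\Lambda)$, with the maximum taken over $[T_s,T_c]$.

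Since $|\tau'|=2K^2(1+1/\sinh2K)$, we have $1\le T\tau''/|\tau'|\le2$. Thus $\tau$ is convex in $T$, and $\ln\Phi$ is uniformly Lipschitz in $\ln(T-T_\times)$. Convexity and (4) give

$$\frac{T_s-T_\times}{T_c-T_\times}\le1-\frac{\tau(T_s)}{\tau(T_\times)}\le\frac79+o(1).$$

So $[T_s,T_c]$ contains a window with $\ln\rho=\Lambda^{-1/2}$ that includes the maximizer of $\Phi$. Hence $\Gamma=[1+o(1)]\max\Phi+o(\Lambda)$. It remains to evaluate the maximum.

For fixed $D$, we have $T_\times\sim4(D-2)/(3\Lambda)$ and $T_s\sim2D/\Lambda$. Since $\Phi\le CD/T$, the maximum occurs at $T=O(1/\Lambda)$, where $\Phi\sim2D(T-T_\times)/T^2$. This expression is largest on $T\ge T_s$ at $T=\max(T_s,2T_\times)$. Substitution gives the first two lines of (9), whose values lie between $3/8$ and $7/9$.

For $D\to\infty$, convexity gives $\Phi\le D\tau(T_\times)\sim\frac32\Lambda$. For the lower bound there are two cases.

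- If $2T_\times\le T_c$, then $\tau(2T_\times)\le\tau(T_\times)/2$, because $T\tau(T)$ decreases. So $2T_\times\ge T_s$, and $\Phi(2T_\times)\ge D/(2T_\times)\ge D\tau(T_\times)/4$.
- If $2T_\times>T_c$, concavity of $\tau$ in $K$ gives $\tau(T_\times)\le8(T_c-T_\times)/T_c^2$. Since $|\tau'(T_c)|=4/T_c^2$, we get $\Phi(T_c)\ge D\tau(T_\times)/2$.

In both cases $\max\Phi\ge[\frac38-o(1)]\Lambda$, which completes (8).

Finally, if $D/\Lambda\to\infty$, then $T_\times\to T_c$ and $\Phi(T_c)\sim D\tau(T_\times)\sim\frac32\Lambda$. This gives the last line of (9). ∎

## III. Concluding remarks

The threshold for a Binder crossing in long periodic strips is $D^*=2$. By (4), the crossing temperature tends to zero exactly when $D/\ln L\to0$, and to $T_c$ exactly when $D/\ln L\to\infty$. It occurs where $\xi$ is of order $L^{3/2}$, up to the factors in (3), and so lies below the point $\xi\approx L$ of Refs. [3,8].

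The steepest effective exponent grows like $\ln(L/D)$ and has no singularity at $D=6$. It therefore does not define an effective dimension depending on the width alone. The data collapse that does hold is (10), in the variable $L/\xi$.

These results also suggest why the simulations of Refs. [9,10] gave a different picture. The drift in (5) is only logarithmic in $L$. Its leading term at $D=8$, $L=2500$ is about $1.03$, close to the value $1.050$ listed in Ref. [10].

Moreover, (11) shows that for fixed $D$ the crossing occurs at $\frac23-U_L\asymp L^{-(D+4)/(D-2)}$. For narrow strips this is plausibly below Monte Carlo resolution (Table I).

We have not computed $C_0$. Uniqueness of the crossing is proved only for fixed $D$; for growing $D$, Theorems 1 and 2 apply to every crossing.

**Table I.** Behaviour at fixed width as $L\to\infty$, from Eqs. (5), (9) and (11).

| $D$ | $\lim T_\times\ln L$ | Order of $\frac23-U_L$ at $T_\times$ | $\lim\Gamma/\ln L$ |
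|---|---|---|---|
| 2 | no crossing | n/a | n/a |
| 3 | 4/3 | $L^{-7}$ | 7/9 |
| 4 | 8/3 | $L^{-4}$ | 2/3 |
| 6 | 16/3 | $L^{-5/2}$ | 5/9 |
| 8 | 8 | $L^{-2}$ | 1/2 |
| 20 | 24 | $L^{-4/3}$ | 5/12 |
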